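\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bz}{\mathbf z}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bR}{\mathbf R}
\newcommand{\Ob}{O_{\mathrm{bl}}}
\newcommand{\tw}{\tilde\omega}

\begin{document}
\title[A short proof for Prandtl--Batchelor flow in a channel]
{A short existence proof for Prandtl--Batchelor flow between counter-moving walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jia and Tao recently constructed steady Navier--Stokes flows of viscosity $\e^2$ in a periodic channel whose walls move in opposite directions. Up to a uniform error $O(\e)$, these flows are the sum of a sign-changing Couette flow and two Prandtl layers, and their interior vorticity is within $O(\e)$ of a constant. We give a short direct proof of this theorem. The main step is a linear estimate, with no loss in $\e$, for forces concentrated in the boundary layers. It follows by inserting four explicit test functions into one integral identity. Only the leading Prandtl profiles are then needed, and no argument by contradiction is used.
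\end{abstract}

\maketitle

\section{Introduction}

A domain carries many steady Euler flows, and few of them are limits of steady viscous flows. Prandtl \cite{P} and Batchelor \cite{B} argued that the limiting vorticity is constant in a region of nested closed streamlines. The constant is fixed by requiring the boundary layer to be periodic along the wall. For a circular wall this gives the Batchelor--Wood formula \cite{B,W}; see \cite{DIN} for other shapes and \cite{GXX} for recent work on the selection principle.

The periodic Prandtl problem with nearly constant wall velocity was solved by Kim \cite{K}. Fei, Gao, Lin and Tao constructed the corresponding Navier--Stokes flows in a disk \cite{FGLT1} and in an annulus \cite{FGLT2}. The periodic channel was studied in \cite{FPZ} with one wall at rest, and in \cite{CWW} with Navier friction conditions. These proofs combine a high-order expansion with a positivity estimate of the kind used by Guo and Nguyen \cite{GN}, which relies on the limiting velocity having one sign.

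If the walls move in opposite directions, the limiting velocity changes sign. This case was settled by Jia and Tao \cite{JT}. They expand the solution to seventh order and bound the linearized inverse by $O(\e^{-2})$. The bound is proved by contradiction: a limiting mode is extracted and shown to be affine, it is removed by adjoint test functions matched to the Prandtl layers, and concentration at the walls is excluded through an equation for the circulation along streamlines. The purpose of this paper is to prove their theorem without any of these steps.

\subsection{Formulation and main result}
Let $\T=\mathbb R/2\pi\mathbb Z$ and $\Omega=\T\times(0,1)$. All functions, including pressures, are periodic in $x$. Fix $\alpha,\beta>0$ and $f,g\in C^\infty(\T)$. For $\bu^\e=(u^\e,v^\e)$ we consider
\begin{equation}\label{NS}
\begin{cases}
\bu^\e\cdot\nabla\bu^\e+\nabla p^\e-\e^2\Delta\bu^\e=0,\qquad \nabla\cdot\bu^\e=0\quad\text{in }\Omega,\\[2pt]
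\bu^\e|_{y=1}=(\alpha+\delta f,0),\qquad \bu^\e|_{y=0}=(-\beta+\delta g,0).
\end{cases}
\end{equation}
The Batchelor--Wood formula selects the Couette flow $(u_e(y),0)$ given by
\begin{gather*}
u_e(y)=ay-A_-,\qquad a=A_++A_-,\\
A_+=\Big(\frac1{2\pi}\int_\T(\alpha+\delta f)^2dx\Big)^{1/2},\qquad
A_-=\Big(\frac1{2\pi}\int_\T(\beta-\delta g)^2dx\Big)^{1/2}.
\end{gather*}
Put $\zeta=(y-1)/\e$ and $\eta=y/\e$. The upper layer $(u_p,v_p)(x,\zeta)$, $\zeta\le0$, solves
\begin{equation}\label{upper}
\begin{cases}
(A_++u_p)\partial_xu_p+(v_p-v_p(x,0))\partial_\zeta u_p-\partial_\zeta^2u_p=0,\quad \partial_xu_p+\partial_\zeta v_p=0,\\[2pt]
u_p(x,0)=\alpha+\delta f-A_+,\qquad (u_p,v_p)\to0\ \text{ as }\zeta\to-\infty,
\end{cases}
\end{equation}
and the lower layer $(\hat u_p,\hat v_p)(x,\eta)$, $\eta\ge0$, solves
\begin{equation}\label{lower}
\begin{cases}
(-A_-+\hat u_p)\partial_x\hat u_p+(\hat v_p-\hat v_p(x,0))\partial_\eta\hat u_p-\partial_\eta^2\hat u_p=0,\quad \partial_x\hat u_p+\partial_\eta\hat v_p=0,\\[2pt]
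\hat u_p(x,0)=-\beta+\delta g+A_-,\qquad (\hat u_p,\hat v_p)\to0\ \text{ as }\eta\to+\infty.
\end{cases}
\end{equation}
As in \cite{JT}, we mean the small solutions constructed in \cite{FGLT1}; see Proposition \ref{prandtl}.

\begin{theorem}\label{main}
There are $\delta_0,\e_0,C>0$, depending only on $\alpha,\beta,f,g$, with the following property. For $0<\delta<\delta_0$ and $0<\e<\e_0$, problem \eqref{NS} has a solution $\bu^\e\in H^2(\Omega)$, $p^\e\in H^1(\Omega)$, with $\int_\Omega p^\e=0$, such that:

\smallskip\noindent\textup{(i)} The velocity satisfies
\[
\Big\|u^\e-u_e-u_p\Big(x,\frac{y-1}\e\Big)-\hat u_p\Big(x,\frac y\e\Big)\Big\|_{L^\infty(\Omega)}+\|v^\e\|_{L^\infty(\Omega)}\le C\delta\e.
\]
\textup{(ii)} For $0<y_1<y_2<1$, the vorticity $\omega^\e=u^\e_y-v^\e_x$ satisfies
\[
\|\omega^\e-a\|_{L^\infty(\T\times[y_1,y_2])}\le C_{y_1,y_2}\,\delta\e,
\]
with $C_{y_1,y_2}$ independent of $\delta$ and $\e$.
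\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{JT}, with an additional factor $\delta$ in both bounds. Besides the existence of the profiles that appear in the statement, the proof uses only classical tools: Hardy's and Sobolev's inequalities, Stokes and elliptic regularity, the Fredholm alternative and Schauder's theorem.
\end{remark}

\subsection{Main difficulties and ideas of the proof}
The zero of $u_e$ prevents a global positivity estimate. The leading-order residual, however, lives in the boundary layers. We therefore estimate the linear problem only for forces of that kind.

\textbf{Step 1. The approximate solution.} We correct the Prandtl ansatz by a harmonic stream function and an explicit cutoff term, so that the boundary conditions hold exactly. The outer flow keeps the vorticity $a$. The residual has size $\delta\e$ and is confined to layers of width $\e$.

\textbf{Step 2. Linear stability.} We use a weight equal to $\operatorname{dist}(\cdot,\partial\Omega)/\e$ near the walls and \emph{constant} around the zero of $u_e$. In the weighted enstrophy identity, transport contributes only where the weight varies, and only through the oscillating part of the vorticity. In that region we may divide by $u_e$, which controls the oscillating part. It follows that the vorticity gradient is very small in the core. The usual positivity and energy estimates then close, and they give an $L^\infty$ bound at the scale of the residual.

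\textbf{Step 3. The nonlinear problem.} The linear estimate allows any divergence-free perturbation of the transport field that is small compared with $\e$. In Lamb's form of the equations, the nonlinearity is such a perturbation. Schauder's theorem finishes the proof.

Several ingredients come from earlier work. Jia and Tao \cite{JT} already use an outer flow of constant vorticity, a localized enstrophy estimate in the core, and a positivity estimate cut off to the wall regions. The pairing of positivity and energy estimates follows \cite{GN,FGLT1}. The test function $\theta_2$ in Lemma \ref{loc} is a physical-space form of the signed multipliers used in resolvent estimates for Couette flow \cite{CLWZ}. What we add is the weighted estimate of Lemma \ref{loc} and the resulting Proposition \ref{linear}.

\subsection{Organization of the paper}
Sections 2, 3 and 4 carry out Steps 1, 2 and 3, respectively.

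We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\int$ for $\int_\Omega$, and we set
\[
d(y)=\min(y,1-y),\qquad (X_1,X_2)^\perp=(X_2,-X_1),\qquad \nabla^\perp=(\partial_y,-\partial_x).
\]
The mean of $h$ in $x$ is $\bar h(y)$, and $\tilde h=h-\bar h$. The primitive in $x$ of $\tilde h$ with zero mean is $\partial_x^{-1}\tilde h$. On each horizontal line,
\begin{equation}\label{poincare}
\|\partial_x^{-1}\tilde h\|_{L^2(\T)}\le\|\tilde h\|_{L^2(\T)}\le\|h_x\|_{L^2(\T)},\qquad \|\tilde h\|_{L^2(\T)}\le\|h\|_{L^2(\T)}.
\end{equation}
Constants in $\lesssim$ and $O(\cdot)$ are independent of $\e$, $\delta$ and the parameter $\kappa$ of Section 3. We always take $\delta<1$ and $\e<1/2$.

\section{Construction of the approximate solution}

\subsection{The Prandtl profiles}
We quote the following result from \cite[Corollary 2.4]{FGLT1}, where it is proved by the method of \cite{K}.

\begin{proposition}\label{prandtl}
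For sufficiently small $\delta>0$, problem \eqref{upper} has a unique solution satisfying
\[
\int_{-\infty}^0\int_\T|\partial_x^j\partial_\zeta^k(u_p,v_p)|^2(1+\zeta^2)^m\,dx\,d\zeta\le C_{j,k,m}\delta^2,\qquad j,k,m\ge0.
\]
\end{proposition}

In \cite{FGLT1} the function $f$ has mean zero. The scaling $(u_p,v_p)\mapsto(\lambda u_p,\sqrt\lambda\,v_p)(x,\sqrt\lambda\,\zeta)$ with $\lambda=1+\delta\bar f/\alpha$ removes this normalization. The reflection $(u_p,v_p)(x,\zeta)=-(\hat u_p,\hat v_p)(-x,-\zeta)$ turns \eqref{lower} into \eqref{upper} with data $\beta-\delta g(-x)$, so the proposition also covers the lower layer. By Sobolev's inequality,
\begin{equation}\label{decay}
|\partial_x^j\partial_\zeta^k(u_p,v_p)|\le \frac{C_{j,k,m}\delta}{(1+|\zeta|)^{m}},\qquad
|\partial_x^j\partial_\eta^k(\hat u_p,\hat v_p)|\le \frac{C_{j,k,m}\delta}{(1+\eta)^{m}}.
\end{equation}

\subsection{Approximate solution}
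We regard the profiles as functions on $\Omega$. We write $h=\Ob(\lambda)$ if
\[
|\partial_x^j(\e\partial_y)^kh|\le C_{j,k,m}\lambda\,(1+d/\e)^{-m}\quad\text{in }\Omega,\qquad j,k,m\ge0 .
\]
The two layers have the stream function
\[
P=\e\int_{-\infty}^{\zeta}u_p(x,s)\,ds-\e\int_{\eta}^{\infty}\hat u_p(x,s)\,ds=\Ob(\delta\e),
\]
that is, $\nabla^\perp P=(u_p+\hat u_p,\ \e v_p+\e\hat v_p)$. Let $H$ be harmonic in $\Omega$ with $H=-P$ on $\partial\Omega$. The boundary values are $O(\delta\e)$ in every $C^j(\T)$, so
\begin{equation}\label{H}
\|H\|_{C^j(\overline\Omega)}\le C_j\delta\e,\qquad j\ge0.
\end{equation}
The field $(u_e,0)+\nabla^\perp(H+P)$ is tangent to the walls. Its horizontal component exceeds the data in \eqref{NS} by
\[
h_0(x)=H_y(x,0)+u_p(x,-1/\e),\qquad h_1(x)=H_y(x,1)+\hat u_p(x,1/\e)
\]
at $y=0$ and $y=1$, respectively. Both are $O(\delta\e)$ in every $C^j(\T)$. Take a smooth $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$, and put
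\[
Q=-h_0(x)\,y\,\chi(\eta)-h_1(x)\,(y-1)\,\chi(-\zeta)=\Ob(\delta\e^2).
\]
Define
\[
\bu_e^a=(u_e,0)+\nabla^\perp H,\qquad \bu_p^a=\nabla^\perp(P+Q),\qquad \bu^a=(u^a,v^a)=\bu_e^a+\bu_p^a.
\]
Then $\bu^a$ is divergence free and satisfies the boundary conditions in \eqref{NS} exactly. The vorticity of $\bu_e^a$ equals $a$, and
\begin{equation}\label{layer}
\bu_p^a=(u_p+\hat u_p,0)+\Ob(\delta\e).
\end{equation}

\begin{lemma}\label{residual}
The residual $\bR=\bu^a\cdot\nabla\bu_p^a+\bu_p^a\cdot\nabla\bu_e^a-\e^2\Delta\bu_p^a$ satisfies $|\bR|\le C_m\delta\e(1+d/\e)^{-m}$ for every $m$.
\end{lemma}

\begin{proof}
Call a term admissible if it obeys this bound. Since $\partial_x\bu_e^a=O(\e)$ and $\partial_y\bu_e^a=O(1)$, the term $\bu_p^a\cdot\nabla\bu_e^a$ is admissible by \eqref{layer}. The rest of $\bR$ is $T\bu_p^a$, where
\[
T=u^a\partial_x+(v^a/\e)\,\e\partial_y-(\e\partial_y)^2-\e^2\partial_x^2 .
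\]
As $u^a$ and $v^a/\e$ are bounded, $T$ maps $\Ob(\delta\e)$ to admissible terms. By \eqref{layer}, it remains to treat $Tu_p$ and $T\hat u_p$.

Since $|\zeta|+\eta=1/\e$, we have $(1+|\zeta|)^{-1}\le\e(1+\eta)$. Hence $u_p,v_p=O(\e(1+\eta))$ in $\Omega$. Also $u_e=-A_-+a\e\eta$, and $H_x(x,y)-H_x(x,0)=O(\e^2\eta)$ by \eqref{H}. Using $v^a(x,0)=0$, we obtain in all of $\Omega$
\[
u^a=-A_-+\hat u_p+O(\e(1+\eta)),\qquad v^a/\e=\hat v_p-\hat v_p(x,0)+O(\e(1+\eta)).
\]
Equation \eqref{lower} now gives
\[
|T\hat u_p|\lesssim\e(1+\eta)\big(|\partial_x\hat u_p|+|\partial_\eta\hat u_p|\big)+\e^2|\partial_x^2\hat u_p|,
\]
which is admissible by \eqref{decay}. Exchanging the walls and using \eqref{upper} gives the same for $Tu_p$.
\end{proof}

\section{Linear stability estimates for the error equation}

\subsection{Error equation}
We seek $\bu^\e=\bu^a+\bu$ with $\bu=(u,v)$ in
\[
D=\{\bu\in H^2(\Omega)^2\cap H_0^1(\Omega)^2:\ \nabla\cdot\bu=0\}.
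\]
For $\bu\in D$ put $\phi=\int_0^yu\,dy'$ and $\omega=u_y-v_x$. Then $\phi$ is constant on each wall, and
\[
\bu=\nabla^\perp\phi,\qquad \bar v=0,\qquad \omega=\Delta\phi,\qquad \Delta\bu=\nabla^\perp\omega,\qquad \|\nabla\bu\|=\|\omega\|.
\]
The field $\mathbf w=\bu_e^a+\bu$ has vorticity $a+\omega$ and the periodic stream function $\psi=\int_0^yu_e+H+\phi$. Since $\mathbf w^\perp=-\nabla\psi$, Lamb's identity reads
\[
\mathbf w\cdot\nabla\mathbf w=\omega\mathbf w^\perp+\nabla\big(\tfrac12|\mathbf w|^2-a\psi\big).
\]
Moreover $\Delta\mathbf w=\Delta\bu$. Thus, with $q=p^\e+\frac12|\mathbf w|^2-a\psi$, problem \eqref{NS} is equivalent to
\begin{equation}\label{error}
-\e^2\Delta\bu+\omega(\bu_e^a+\bu)^\perp+S\bu+\nabla q=-\bR,\qquad S\bu:=\bu_p^a\cdot\nabla\bu+\bu\cdot\nabla\bu_p^a .
\end{equation}

\subsection{Linear stability estimate}
Fix $\ell\in(0,1/4)$, depending on $\alpha$ and $\beta$, such that for all small $\delta$
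\[
|u_e|\ge\tfrac12\min(\alpha,\beta)\quad\text{where }d\le2\ell.
\]
Fix a smooth $\sigma(y)$ with $0\le\sigma\le1$, $\sigma=1$ where $d\le\ell$, and $\sigma=0$ where $d\ge2\ell$. Then $\mu=\sigma^2/u_e$ is smooth, with bounds uniform in $\delta$. Define
\[
r(y)=\e^{-1}\min(d(y),\ell),\qquad \|\bF\|_*=\|(1+r)^4\bF\|.
\]
The weight $r$ is Lipschitz, vanishes on the walls, and satisfies
\begin{equation}\label{r}
r\le d/\e\lesssim r,\qquad |r'|\le\sigma^2/\e,\qquad r=\ell/\e\ \text{ where }\sigma\ne1.
\end{equation}
Hardy's inequality and a direct integration give
\begin{equation}\label{hardy}
\|h/r\|\lesssim\e\|h_y\|\quad\text{for }h\in H_0^1(\Omega),\qquad\quad \|(1+r)^{-1}\|\lesssim\e^{1/2}.
\end{equation}
We also use the classical Stokes estimate (see \cite[Chapter IV]{G}; the proof is the same in the periodic channel). For $\bG\in L^2(\Omega)^2$, the system $-\Delta\bu+\nabla q=\bG$ has a unique solution $\bu\in D$, $q\in H^1(\Omega)/\mathbb R$, and $\|\bu\|_{H^2}\lesssim\|\bG\|$.

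We study the linear equation
\begin{equation}\label{lin}
-\e^2\Delta\bu+\omega\,\bb^\perp+\nabla q=\bF,\qquad \bb=(u_e,0)+\bc,
\end{equation}
where, for some $\kappa\in(0,1]$, the field $\bc=(c_1,c_2)\in C(\overline\Omega)^2$ satisfies
\begin{equation}\label{c}
\nabla\cdot\bc=0,\qquad \bar c_2=0,\qquad \|\bc\|_{L^\infty}\le\kappa\e .
\end{equation}

\begin{proposition}\label{linear}
There are $\kappa,\e_0>0$, independent of the small parameter $\delta$, such that the following holds for $\e<\e_0$. If $\bc$ satisfies \eqref{c} and $\bu\in D$, $q\in H^1(\Omega)$ solve \eqref{lin}, then
\[
|||\bu|||:=\|\bu_x\|+\e\|\nabla\bu\|+\e^2\|\bu\|_{H^2}+\e^2\|\nabla\omega\|_*+\e^{1/2}\|\bu\|_{L^\infty}\lesssim\|\bF\|_* .
\]
\end{proposition}

For the rest of this section, $\bu$ is such a solution and
\[
N=\|\bF\|_*,\qquad M=\e\|\omega\|,\qquad X=\e^2\|r^4\nabla\omega\|,\qquad Z=\|\bu_x\|=\|\nabla\phi_x\|.
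\]
Equation \eqref{lin} says that $(\omega\bb-\e^2\nabla\omega)^\perp+\nabla q=\bF$. Let $\theta\in H^1(\Omega)$ be constant on each wall; the two constants may differ. Then $\int\nabla q\cdot\nabla^\perp\theta=0$, because $q$ is periodic. Hence
\begin{equation}\label{id}
\int\omega\,\bb\cdot\nabla\theta-\e^2\int\nabla\omega\cdot\nabla\theta=\int\bF\cdot\nabla^\perp\theta .
\end{equation}
The next three lemmas come from four choices of $\theta$.

\subsubsection{Weighted vorticity estimate}

\begin{lemma}\label{loc}
We have $X+\e\|r\tw\|\lesssim M+N$.
\end{lemma}

\begin{proof}
Put $Y_j=\e\|\sigma r^j\tw\|$ and
\[
\theta_1=r^8\tw+\int_0^yr^8\,\bar\omega'\,dy',\qquad \theta_2=\mu r^8\,\partial_x^{-1}\tw .
\]
Both functions are constant on each wall, and
\[
\nabla\theta_1=r^8\nabla\omega+\big(0,(r^8)'\tw\big).
\]
By \eqref{r} and $r\le1/\e$, we have $|(r^8)'|\le8\sigma^2r^7/\e$ and $|(\mu r^8)'|\lesssim\sigma r^7/\e$. With \eqref{poincare} this gives
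\begin{equation}\label{theta}
\e^2\|r^{-4}\nabla\theta_i\|\lesssim X+Y_3\quad(i=1,2),\qquad\quad \e\|r^{-4}\theta_2\|\lesssim Y_4 .
\end{equation}

\emph{The test function $\theta_1$.} We integrate $r^8\bb\cdot\nabla(\omega^2/2)$ by parts. Since $2\omega\tw-\omega^2=\tw^2-\bar\omega^2$ and $\bar c_2=0$,
\[
\int\omega\,\bb\cdot\nabla\theta_1=\int(r^8)'c_2\Big(\omega\tw-\frac{\omega^2}2\Big)=\frac12\int(r^8)'c_2\,\tw^2 .
\]
So \eqref{id}, multiplied by $\e^2$, becomes
\begin{align*}
X^2&=\frac{\e^2}2\int(r^8)'c_2\,\tw^2-\e^4\int(r^8)'\tw\,\omega_y-\e^2\int\bF\cdot\nabla^\perp\theta_1\\
&\lesssim Y_3Y_4+Y_3X+N(X+Y_3).
\end{align*}
By Young's inequality,
\begin{equation}\label{X}
X^2\lesssim Y_3Y_4+Y_3^2+N^2 .
\end{equation}

\emph{The test function $\theta_2$.} Since $u_e\mu=\sigma^2$ and $\theta_2$ vanishes on the walls,
\[
\int\omega\,\bb\cdot\nabla\theta_2=\int\sigma^2r^8\tw^2-\int\theta_2\,\bc\cdot\nabla\omega .
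\]
Multiplying \eqref{id} by $\e^2$ and using \eqref{theta}, we get $Y_4^2\lesssim Y_4X+(X+N)(X+Y_3)$. Therefore
\begin{equation}\label{Y}
Y_4\lesssim X+Y_3+N .
\end{equation}

Inserting \eqref{Y} into \eqref{X} gives $X\lesssim Y_3+N$, and then $Y_4\lesssim Y_3+N$. By H\"older's inequality, $Y_3\le Y_4^{3/4}Y_0^{1/4}\le Y_4^{3/4}M^{1/4}$. Young's inequality now yields
\[
X+Y_4\lesssim M+N.
\]
Finally, $r\le1+\sigma r^4$ where $\sigma=1$, and $r=\ell/\e\lesssim\e r^4$ elsewhere. Thus \eqref{poincare} gives
\[
\e\|r\tw\|\lesssim M+Y_4+\e^2\|r^4\omega_x\|\lesssim M+N.\qedhere
\]
\end{proof}

\subsubsection{Positivity estimate}

\begin{lemma}\label{pos}
We have $Z\lesssim(\kappa+\e)M+N$.
\end{lemma}

\begin{proof}
Take $\theta=\mu\phi_x$ in \eqref{id}. Both $\theta$ and $\theta_y$ vanish on the walls. By \eqref{poincare}, $\|\phi_x\|\le Z$ and $\|\nabla\theta\|\lesssim Z$. Integration by parts gives $\int\omega\phi_{xx}=Z^2$, so
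\[
\int\omega u_e\theta_x=\int\sigma^2\omega\phi_{xx}=Z^2+\int(1-\sigma^2)\omega_x\phi_x .
\]
Where $\sigma\ne1$ we have $r=\ell/\e$, and hence $\|(1-\sigma^2)\omega_x\|\lesssim\e^2X$. Next, since $\int\mu\omega\omega_x=0$,
\[
\e^2\Big|\int\nabla\omega\cdot\nabla\theta\Big|=\e^2\Big|\int\omega\,(\mu\omega_x+2\mu'\phi_{xy}+\mu''\phi_x)\Big|\lesssim\e MZ .
\]
The terms $\int\omega\,\bc\cdot\nabla\theta$ and $\int\bF\cdot\nabla^\perp\theta$ are $O(\kappa MZ)$ and $O(NZ)$, respectively. Altogether $Z\lesssim\e^2X+(\kappa+\e)M+N$, and Lemma \ref{loc} bounds $X$.
\end{proof}

\subsubsection{Energy estimate}

\begin{lemma}\label{energy}
We have $M^2\lesssim Z^2+\kappa M^2+N^2$.
\end{lemma}

\begin{proof}
The choice $\theta=\phi$ in \eqref{id} gives
\[
M^2=\int\bF\cdot\bu-\int u_e\omega\phi_x-\int\omega\,\bc\cdot\nabla\phi .
\]
By \eqref{hardy}, the first term is at most $\|r\bF\|\,\|\bu/r\|\lesssim NM$. Integrating by parts, the second equals $a\int\phi_x\phi_y=a\int\phi_x\tilde u$, which is at most $aZ^2$. In the third, write $\nabla\phi=\nabla\tilde\phi+(0,\bar u)$ and use $\bar c_2=0$:
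\[
\Big|\int\omega\,\bc\cdot\nabla\phi\Big|=\Big|\int\omega\,\bc\cdot\nabla\tilde\phi+\int\tw\,c_2\,\bar u\Big|
\le\kappa MZ+\kappa\e\|r\tw\|\,\|\bar u/r\| .
\]
By Lemma \ref{loc} and \eqref{hardy}, the last term is $O(\kappa(M+N)M)$. Young's inequality completes the proof.
\end{proof}

\subsubsection{$H^2$ and $L^\infty$ estimates}

\begin{proof}[Proof of Proposition \ref{linear}]
Lemmas \ref{pos} and \ref{energy} give $M^2\lesssim(\kappa+\e)M^2+N^2$. Fix $\kappa$ and $\e_0$ so small that the first term on the right is absorbed. Then Lemmas \ref{loc} and \ref{pos} yield
\[
M+Z+X\lesssim N .
\]
Because
\[
\omega\,(u_e,0)^\perp=u_e\bu_x+(av,0)+\nabla(a\phi-u_eu),
\]
equation \eqref{lin} is a Stokes system with force $\bF-u_e\bu_x-(av,0)-\omega\bc^\perp$. This force has norm $O(N+Z+M)$. Hence
\[
\e^2\|\bu\|_{H^2}\lesssim N,\qquad \e^2\|\nabla\omega\|_*\lesssim\e^2\|\nabla\omega\|+X\lesssim N .
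\]

It remains to bound $\|\bu\|_{L^\infty}$. The Fourier coefficients $\bu_k(y)$ of $\bu$ vanish at $y=0,1$. With $|\cdot|_2$ the norm of $L^2(0,1)$, it follows that
\[
\sup|\bu_k|^2\le2|\bu_k|_2|\bu_k'|_2\le2|\bu_k|_2^{3/2}|\bu_k''|_2^{1/2}.
\]
H\"older's inequality with exponents $2$, $8/3$, $8$ gives
\[
\|\tilde\bu\|_{L^\infty}\lesssim\sum_{k\ne0}|k|^{-3/4}\,|k\bu_k|_2^{3/4}\,|\bu_k''|_2^{1/4}\lesssim Z^{3/4}\|\bu_{yy}\|^{1/4}\lesssim\e^{-1/2}N .
\]
For the mean, we have $\bar v=0$, $\bar u''=\bar\omega'$ and $\bar u(0)=\bar u(1)=0$. The Green function $G(y,y')$ of this problem satisfies $|G(y,y')|\le d(y')$. By \eqref{r} and \eqref{hardy},
\[
\|\bar u\|_{L^\infty}\le\int_0^1d\,|\bar\omega'|\,dy\lesssim\e\,\|(1+r)^{-3}\|\,\|\nabla\omega\|_*\lesssim\e^{-1/2}N .\qedhere
\]
\end{proof}

\section{Existence for the error equation}

From now on $\kappa$ and $\e_0$ are those of Proposition \ref{linear}.

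\begin{proposition}\label{exist}
There is $\delta_0>0$ such that, for $\delta<\delta_0$ and $\e<\e_0$, equation \eqref{error} has a solution $\bu\in D$, $q\in H^1(\Omega)$ with $|||\bu|||\lesssim\delta\e^{3/2}$.
\end{proposition}

\begin{proof}
Lemma \ref{residual} and \eqref{hardy} give $\|\bR\|_*\lesssim\delta\e^{3/2}$. By \eqref{decay} and \eqref{layer},
\[
(1+r)^4|S\bu|\lesssim\delta\Big(|\bu_x|+\e|\bu_y|+\frac{|u|}{r}+\frac{|v|}{\e r}\Big).
\]
Using \eqref{hardy} and $v_y=-u_x$, we obtain
\begin{equation}\label{S}
\|S\bu\|_*\lesssim\delta\,|||\bu|||,\qquad \bu\in D.
\end{equation}

Consider the closed convex set
\[
B=\{\bz\in C(\overline\Omega)^2:\ \nabla\cdot\bz=0,\ \bar z_2=0,\ \|\bz\|_{L^\infty}\le\kappa\e/2\}.
\]
For $\bz\in B$ and $\bG\in L^2(\Omega)^2$, we solve the linear problem
\begin{equation}\label{frozen}
-\e^2\Delta\bu+\omega(\bu_e^a+\bz)^\perp+S\bu+\nabla q=\bG,\qquad\bu\in D .
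\end{equation}
This is \eqref{lin} with $\bc=\nabla^\perp H+\bz$ and $\bF=\bG-S\bu$. By \eqref{H}, condition \eqref{c} holds if $\delta_0$ is small. After decreasing $\delta_0$ again, Proposition \ref{linear} and \eqref{S} show that every solution satisfies
\begin{equation}\label{apriori}
|||\bu|||\lesssim\|\bG\|_* .
\end{equation}
The terms added to the Stokes operator in \eqref{frozen} are of first order with bounded coefficients, so they define a compact map from $D$ to $L^2$. By \eqref{apriori} and the Fredholm alternative, \eqref{frozen} has a unique solution for every $\bG$.

Let $\Lambda\bz$ be the solution for $\bG=-\bR$. Then $|||\Lambda\bz|||\lesssim\delta\e^{3/2}$, and in particular $\|\Lambda\bz\|_{L^\infty}\lesssim\delta\e$. So $\Lambda$ maps $B$ into itself if $\delta_0$ is small. None of these restrictions on $\delta_0$ involves $\e$.

For fixed $\e$, the set $\Lambda B$ is bounded in $H^2(\Omega)$, hence relatively compact in $C(\overline\Omega)^2$. The difference $\Lambda\bz-\Lambda\bz'$ solves \eqref{frozen} with $\bG=-\omega'(\bz-\bz')^\perp$, where $\omega'$ is the vorticity of $\Lambda\bz'$. So $\Lambda$ is continuous by \eqref{apriori}. Schauder's theorem gives a fixed point, which solves \eqref{error}.
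\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bu$ be given by Proposition \ref{exist}. Then $\bu^\e=\bu^a+\bu\in H^2(\Omega)$ solves \eqref{NS} with a periodic pressure $p^\e\in H^1(\Omega)$, from which we subtract its mean. We have
\begin{equation}\label{final}
\|\bu\|_{L^\infty}\lesssim\delta\e,\qquad \|\nabla\omega\|_*\lesssim\delta\e^{-1/2}.
\end{equation}
Part (i) follows from the first bound, \eqref{H} and \eqref{layer}.

For (ii), let $K=\T\times(y_1,y_2)$ and $K'=\T\times(y_1/2,(1+y_2)/2)$. Constants may now depend on $y_1$ and $y_2$. The function $\vartheta=H+P+Q+\phi$ satisfies
\[
\|\vartheta\|_{L^\infty}\lesssim\delta\e,\qquad \Delta\vartheta=\omega^\e-a=\Delta(P+Q)+\omega .
\]
On $K'$ we have $r\gtrsim1/\e$, and each derivative of $P+Q$ is $O(\delta\e^m)$ for every $m$. Hence \eqref{final} gives
\[
\|\nabla\omega^\e\|_{L^2(K')}\lesssim\delta\e^4+\e^4\|\nabla\omega\|_*\lesssim\delta\e^{7/2}.
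\]
The curl of \eqref{NS} is $\e^2\Delta^2\vartheta=\bu^\e\cdot\nabla\omega^\e$, and $\bu^\e$ is bounded by (i). So $\|\Delta^2\vartheta\|_{L^2(K')}\lesssim\delta\e^{3/2}$. Sobolev's inequality and the interior estimate for $\Delta^2$ yield
\[
\|\omega^\e-a\|_{L^\infty(K)}\lesssim\|\vartheta\|_{H^4(K)}\lesssim\|\Delta^2\vartheta\|_{L^2(K')}+\|\vartheta\|_{L^2(K')}\lesssim\delta\e .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} G. K. Batchelor, \textit{On steady laminar flow with closed streamlines at large Reynolds number}, J. Fluid Mech. 1 (1956), 177--190.

\bibitem{CLWZ} Q. Chen, T. Li, D. Wei and Z. Zhang, \textit{Transition threshold for the 2-D Couette flow in a finite channel}, Arch. Ration. Mech. Anal. 238 (2020), 125--183.

\bibitem{CWW} R. M. Chen, D. Wang and W. Wang, \textit{Inviscid limit of steady Navier--Stokes equations with Navier friction boundary conditions in a periodic channel}, arXiv:2611.31652.

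\bibitem{DIN} T. D. Drivas, S. Iyer and T. T. Nguyen, \textit{The Feynman--Lagerstrom criterion for boundary layers}, Arch. Ration. Mech. Anal. 248 (2024), Paper No. 55.

\bibitem{FGLT1} M. Fei, C. Gao, Z. Lin and T. Tao, \textit{Prandtl--Batchelor flows on a disk}, Comm. Math. Phys. 397 (2023), 1103--1161.

\bibitem{FGLT2} M. Fei, C. Gao, Z. Lin and T. Tao, \textit{Prandtl--Batchelor flows on an annulus}, Adv. Math. 458 (2024), Paper No. 109994.

\bibitem{FPZ} M. Fei, X. Pan and J. Zhao, \textit{Vanishing viscosity limit of the Navier--Stokes equations in a horizontally periodic strip}, Sci. China Math. 69 (2026), 2337--2372.

\bibitem{G} G. P. Galdi, \textit{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GXX} C. Gui, C. Xie and H. Xu, \textit{A selection principle for 2D steady Euler flows via the vanishing viscosity limit}, arXiv:2601.08647.

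\bibitem{GN} Y. Guo and T. Nguyen, \textit{Prandtl boundary layer expansions of steady Navier--Stokes flows over a moving plate}, Ann. PDE 3 (2017), Paper No. 10.

\bibitem{JT} Z. Jia and T. Tao, \textit{Prandtl--Batchelor flow in a periodic channel with counter-moving walls}, arXiv:2611.34443.

\bibitem{K} S. C. Kim, \textit{On Prandtl--Batchelor theory of a cylindrical eddy: existence and uniqueness}, Z. Angew. Math. Phys. 51 (2000), 674--686.

\bibitem{P} L. Prandtl, \textit{\"Uber Fl\"ussigkeitsbewegung bei sehr kleiner Reibung}, Verhandlungen des III. Internationalen Mathematiker-Kongresses (Heidelberg, 1904), Teubner, Leipzig, 1905, 484--491.

\bibitem{W} W. W. Wood, \textit{Boundary layers whose streamlines are closed}, J. Fluid Mech. 2 (1957), 77--87.

\end{thebibliography}
\end{document}
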